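# Route to chaos in a single mode laser with a split gain line

Claude

*Autonomous unpublished manuscript*

## Abstract

The route to chaos conjectured by Dykstra, Li and Heckenberg for the $^{15}NH_3$ laser is proved to occur in a Maxwell Bloch laser with two velocity classes. A stable oscillation is born in a supercritical Hopf bifurcation and is annihilated on a branch of periodic orbits which ends at the homoclinic explosion. The branch is followed analytically over its whole length. It is also shown that the subcritical onset of the Lorenz Haken equations can be confined to an arbitrarily narrow range of detuning. With the help of a published computer assisted result, a Lorenz attractor is shown to survive the annihilation for suitable parameters.

## I. INTRODUCTION

In 1975 Haken [1] identified the resonant single mode laser with the Lorenz equations. In these equations a homoclinic explosion creates metastable chaos and a pair of unstable periodic orbits, which later destabilise the steady states in a subcritical Hopf bifurcation [2]. Dykstra, Li and Heckenberg [3] observed a different sequence in the $^{15}NH_3$ laser. There the metastable chaos decayed to a stable oscillation, except within a very small range of detuning. They conjectured that this oscillation comes from a supercritical Hopf bifurcation and annihilates with the unstable orbit, leaving Lorenz like chaos.

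Parts of this picture have since been supported in various models, as they had been before. Detuning can make the Hopf bifurcation supercritical [4,5], and the bifurcations of a coherently pumped laser have been traced numerically [6]. The closest results concern the Shimizu Morioka equations [7], a normal form [8] which also arises in a laser with a saturable absorber [9]. Numerical studies of these equations show a fold of periodic orbits between the Hopf and homoclinic bifurcations [10,11]. Proofs exist for the Hopf coefficients [12], for a homoclinic loop [13], and for a Lorenz attractor near that loop [14]. I know of no proof, for these equations or for a laser, that the oscillation born at the Hopf point and the orbit born in the homoclinic explosion lie on one branch.

The aim of this paper is to prove this for the simplest Doppler broadened laser,

$$
\begin{aligned}
\dot E&=\sigma\left[\tfrac12(P_++P_-)-(1+i\delta)E\right],\\
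\dot P_\pm&=-(1\pm i\Delta)P_\pm+ED_\pm,\\
\dot D_\pm&=b\left[r-D_\pm-\mathrm{Re}(\bar EP_\pm)\right].
\end{aligned}\tag{1}
$$

Here $\sigma=\kappa/\gamma_\perp$, $b=\gamma_\parallel/\gamma_\perp$, $r$ is the pump, $\delta$ is the cavity detuning, and $\pm\Delta$ are the Doppler shifts of the two classes. For $\Delta=\delta=0$ these are the Lorenz Haken equations. For $\delta=0$ and real fields they take the form studied by Graham and Cho [15].

Section II reduces (1) and describes the periodic orbits of the reduced equations. Section III gives the route to chaos in the laser, and section IV adds detuning. The estimates are collected in the appendices.

## II. THE REDUCED EQUATIONS

### A. Reduction

Fix $\sigma>1$ and define $\varepsilon>0$ and $\beta$ by

$$\sigma+1-(\sigma-1)\Delta^2=(\sigma+2)\varepsilon,\qquad b=\beta\varepsilon .$$

Write $P_\pm=P\pm iQ$, $D_\pm=D\pm M$, $D_0=1+\Delta^2$ and $c^2=(\sigma+2)/\sigma$. Eliminating $P$ and $Q$ gives

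$$[(\partial_t+1)^2+\Delta^2](\partial_t+\sigma+i\sigma\delta)E=\sigma(\partial_t+1)(DE)-i\sigma\Delta ME .$$

Take $\varepsilon t$ as the new time and put

$$E=c\varepsilon x,\qquad (D-D_0,\ r-D_0,\ \Delta M,\ D_0\delta)=c^2\varepsilon^2(n,R,\zeta,\eta).$$

Since $P=E+O(\varepsilon^2)$ and $Q=-\Delta E+O(\varepsilon^2)$, equations (1) become

$$
\varepsilon\dddot x=-(\sigma+2)[\ddot x+\dot x-(n-i\eta-i\zeta)x]+O(\varepsilon),
$$
$$
\dot n=\beta(R-n-|x|^2)+O(\varepsilon),\qquad \dot\zeta=-\beta\zeta+O(\varepsilon).
$$

By Fenichel's theorem [16], over any bounded set there is an attracting invariant manifold which respects the symmetries. The flow on it is $O(\varepsilon)$ close, with any fixed number of derivatives, to

$$\ddot x+\dot x=(n-i\eta-i\zeta)x,\qquad \dot n=\beta(R-n-|x|^2),\qquad \dot\zeta=-\beta\zeta. \tag{2}$$

The quantity $j=\mathrm{Im}(\bar x\dot x)$ obeys $dj/dt=-j-(\eta+\zeta)|x|^2$. At $\eta=0$, therefore, $j$ and $\zeta$ decay uniformly. Up to a constant phase, what remains is the real Shimizu Morioka system

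$$\ddot x+\dot x=nx,\qquad \dot n=\beta(R-n-x^2). \tag{3}$$

For the rest of this section $0<\beta\le1$, $R>0$ and $h=1+\beta$.

The off state $O$ has eigenvalues $\lambda$, $-\beta$ and $-1-\lambda$, where $\lambda>0$ and $\lambda(1+\lambda)=R$. The branch of its unstable manifold leaving with $x>0$ will be called the *separatrix*.

The lasing state $C$, with $x=\sqrt R$ and $n=0$, has characteristic equation $l(l+1)(l+\beta)+2\beta R=0$. It loses stability in a Hopf bifurcation at $R_H=h/2$.

A *single lobe orbit* is a nonconstant periodic solution with $x>0$. A *principal loop* is a separatrix which returns to $O$ with $x>0$ and a single maximum of $x$.

### B. An ordering property

For $x>0$ put $s=\ln x$, $p=\dot x/x$ and $\Phi=(s,p,n)$. Then

$$\dot s=p,\qquad \dot p=n-p-p^2,\qquad \dot n=\beta(R-n-e^{2s}). \tag{4}$$

Call this vector field $f$. It is a monotone cyclic feedback system, and the next lemma adapts standard arguments for such systems [17]. Let $\mathcal K$ be the cone $v_1\ge0$, $v_2\le0$, $v_3\ge0$.

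**Lemma 1.**

(a) On a single lobe orbit, and on the separatrix while $x>0$, neither $f$ nor $\Phi-C$ lies in $\pm\mathcal K$. Critical points of $x$ are nondegenerate. At a maximum $x^2>R$, $n<0$ and $\dot n<0$, and at a minimum $x^2<R$.

(b) A single lobe orbit has one maximum per period. Different orbits with the same $R$ have different maxima.

(c) Its nontrivial multipliers satisfy $0<\mu_2<\min(1,\mu_1)$. The Floquet solution belonging to $\mu_2$ lies inside $\mathcal K$.

(d) A sequence of solutions as in (a), with $R\to R_*\ge R_H$, cannot stay ever closer to $C$ for ever longer times while $p$ keeps one sign.

*Proof.* The variational equations are

$$\dot v_1=v_2,\qquad \dot v_2=v_3-(1+2p)v_2,\qquad \dot v_3=-\beta v_3-2\beta x^2v_1 .$$

In reversed time, $v_1$, $-v_2$ and $v_3$ drive one another cyclically with positive coefficients. A nonzero solution which lies in $\mathcal K$ at one time therefore lies inside $\mathcal K$ at all earlier times, and $v_1$ is then positive and strictly monotone. The same holds for the difference of two solutions of (4).

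This is impossible for a periodic $v$, or for a difference of periodic solutions. On the separatrix, $f$ and $\Phi-C$ lie outside $\pm\mathcal K$ in the distant past. This proves the first statement of (a), and setting $p=0$ gives the others.

Two periodic solutions which agree in $(s,p)$ at some time differ by a vector in $\pm\mathcal K$, so they coincide. The projections on the $(s,p)$ plane are thus disjoint simple closed curves. By (a) the number of maxima equals the number of turns about $C$, which gives (b).

Statement (c) is Perron's theorem for the inverse monodromy matrix, together with $f\notin\pm\mathcal K$ and $\mu_1\mu_2=e^{-hT}$, where $T$ is the period.

For (d), normalise $\Phi-C$ and pass to the limit. This gives a nonzero solution of the linearisation at $C$ which never enters the interior of $\pm\mathcal K$, and whose second component keeps one sign. For $R_*\ge R_H$ the spectrum consists of a complex pair and a real eigenvalue $l\le-h$, whose eigenvector $(1,l,l^2+l)$ lies inside $\mathcal K$. The real mode would dominate as $t\to-\infty$, so it is absent. The remaining mode changes sign, a contradiction. ∎

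### C. The effect of the pump

The main step is an identity which fixes the sign of the response to the pump. The system

$$\dot s=p,\qquad \dot p=n-\gamma p-p^2,\qquad \dot n=\beta(R-\gamma n-x^2)$$

is a rescaled copy of (4) with pump $R/\gamma^3$. A change $dR=3R\vartheta$ can therefore be represented by the variational equation

$$\dot v=Df\,v+\vartheta g,\qquad g=(0,p,\beta n).$$

Let $\psi=(\psi_1,-\psi_2,\psi_3)$, with all $\psi_i>0$, solve the homogeneous equation, and put $w_i=x^2e^{ht}\psi_i$. Define

$$\Xi=x^2e^{ht}\det(f,v,\psi)+\vartheta\left[w_1(p\dot p+\varphi)+\tfrac12(1-\beta)w_2p^2\right],\tag{5}$$

where $\varphi$ is the $C^1$ function

$$\varphi(p)=\beta p^2(1+p)\quad(p\ge0),\qquad \varphi(p)=\frac{\beta(3-\beta)}{2h}\,p^2(h+2p)\quad(p\le0).$$

**Lemma 2.** $\dot\Xi=\vartheta\Theta$, where $\Theta\ge\frac12hw_3p^2$.

*Proof.* The trace of $Df$ is $-h-2p$. The first term of (5) therefore has derivative

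$$\vartheta x^2e^{ht}\det(f,g,\psi)=\vartheta\left[w_1(\beta n\dot p-p\dot n)+\beta w_2pn+w_3p^2\right].$$

Using $\dot w_1=(h+2p)w_1-w_2$, $\dot w_2=\beta w_2-w_3$ and $n=\dot p+p+p^2$, one finds

$$
\begin{aligned}
\Theta={}&w_1\left\{h\dot p^2+[\beta p(2+p)+\varphi']\dot p+(h+2p)\varphi\right\}\\
&+w_2\left\{\beta p^2\left(p+\tfrac{3-\beta}2\right)-\varphi\right\}+\tfrac12hw_3p^2 .
\end{aligned}
$$

The second brace equals $\frac12\beta(1-\beta)p^2$ for $p\ge0$ and $-2\beta(1-\beta)p^3/h$ for $p\le0$. The first brace is a quadratic in $\dot p$. Its discriminant in the two cases is

$$-4\beta(1-\beta)p^2(1+p)(1-\beta+2p),\qquad -3\beta(1-\beta)^2(2-\beta)\,p^2(h+2p)^2/h^2 .$$

Both braces are therefore nonnegative. ∎

**Lemma 3.** As $R$ varies, the single lobe orbits form a smooth one dimensional manifold with no closed component. It can be oriented so that $dR$ has the sign of $1-\mu_1$.

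*Proof.* Represent each orbit by its maximum, on the section $p=0$. An element of the kernel of the linearised fixed point equation is a pair $(v,\vartheta)$ with $v_2(0)=0$ and $v(T)-v(0)$ parallel to $f$. Take for $\psi$ the Floquet solution of Lemma 1(c). Then $w_i(T)=w_i(0)/\mu_1$, and Lemma 2 gives

$$(\mu_1^{-1}-1)\,\Xi(0)=\vartheta\int_0^T\Theta\,dt,\qquad \Xi(0)=w_1nv_3-(w_2\dot n+w_3n)v_1. \tag{6}$$

If $\Xi(0)=0$ then $\vartheta=0$ and $v$ is a combination of $f$ and $\psi$. Since $\mu_2\ne1$ and $v_2(0)=0$, this forces $v=0$. The kernel is thus one dimensional, and the implicit function theorem gives the manifold. Orienting it by $\Xi(0)>0$ gives the sign rule.

Where $\vartheta=0$ we have $v_1(0)>0$. Otherwise (6) and Lemma 1(a) would put $v(0)$ in $-\mathcal K$. Then $v$ would grow exponentially in reversed time, whereas it grows at most linearly.

By Lemma 1(b), a closed component would now give a smooth simple closed curve in the $(R,\max x)$ plane. That curve would travel upwards at both its leftmost and rightmost points, which is impossible. ∎

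Let $S$ be the set of $R$ for which $x$ vanishes on the separatrix before having a minimum.

**Lemma 4.** A principal loop returns along the leading direction, is orientable, and splits transversally with $R$. It occurs for at most one value $R_h$, and then $S=(R_h,\infty)$.

*Proof.* As $t\to\infty$, $x$ decays like $e^{-(1+\lambda)t}$, while $R-n$ is positive and decays like $e^{-\beta t}$. This proves the first claim.

Take for $\psi$ the strong stable solution of the variational equation, normalised by $\psi_1\to1$ as $t\to\infty$. It satisfies

$$\frac{d}{dt}(e^{\beta t}\psi_3)=-2\beta e^{\beta t}x^2\psi_1,\qquad \frac d{dt}(x^2e^t\psi_2)=-x^2e^t\psi_3 .$$

Integrating from $+\infty$ shows that $\psi\in\mathcal K$ for large $t$, and hence for all $t$. The second relation then shows that $x^2e^t\psi_2$ has a positive limit as $t\to-\infty$. In the variables $(x,\dot x,n)$, this means that $\psi$ points along the strong stable eigenvector, in the same sense, at both ends of the loop. The loop is therefore orientable, with nonzero separatrix value.

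The $w_i$ are $O(e^{\beta t})$ as $t\to-\infty$ and $O(e^{(\beta-1-2\lambda)t})$ as $t\to\infty$. By Lemma 2 the Melnikov integral is

$$\int x^2e^{ht}\det(f,g,\psi)\,dt=\int\Theta\,dt>0 .$$

For large $t$, $\det(f,(0,-1,0),\psi)=\psi_1\dot n-\psi_3p>0$. Raising $R$ thus moves the separatrix to the side of the stable manifold with smaller $p$, where $x$ crosses zero. Near the loop, $S$ consists exactly of the larger values of $R$.

Both $S$ and the set of $R$ for which a minimum comes first are open. At a boundary point of $S$, $x$ therefore stays positive and is eventually monotone. It is bounded, since $x\to\infty$ would give $n\to-\infty$, so the separatrix tends to $O$ or $C$. The limit $C$ is excluded by Lemma 1(d) if $R\ge R_H$. It is also excluded if $R<R_H$, because nearby separatrices would then stay positive.

Every boundary point is thus a principal loop, with $S$ on its right only. There can be at most one such point. ∎

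We use the following standard result [18,19]. Suppose that a symmetric pair of orientable loops returns along the leading direction, with saddle index $\beta/\lambda<1$, and splits transversally. On the side where the separatrices cross over there is then a horseshoe, equivalent to a suspended full shift on two symbols. Each loop produces exactly one single round periodic orbit, which is a saddle and exists on that side only. These conclusions hold uniformly for nearby symmetric families. Here $\beta/\lambda<1$ means $R>\beta+\beta^2$.

**Proposition 5.** The value $R_h(\beta)$ exists and is analytic in $\beta$. If $R_h>\beta+\beta^2$, then all single lobe orbits of (3), for all $R$, lie on one arc joining the Hopf point to the principal loop.

*Proof.* By Lemma 3 every component is an arc with two ends. Appendix A shows that an end can accumulate only on the Hopf point or on a principal loop. Hopf's theorem provides exactly one end at the Hopf point, so a principal loop exists. Lemma 4 gives its uniqueness and, by the implicit function theorem, its analyticity. The result just quoted provides exactly one end at the loop. There are thus two ends in all, and one component. ∎

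## III. ROUTE TO CHAOS IN THE LASER

Appendix B locates the loop:

$$R_h>\beta+\beta^2\quad(0<\beta\le\tfrac12),\qquad R_h<R_H\quad(0.08\le\beta\le0.09). \tag{7}$$

Appendix C shows that the Hopf bifurcation of (3) is supercritical for $\beta>\beta_B=\sqrt{37}-6=0.0827\ldots$, and subcritical for $\beta<\beta_B$.

**Theorem 1.** Let $\sigma>1$, $\delta=0$ and $\beta_B<\beta\le\frac12$. For all sufficiently small $\varepsilon$ the laser (1) has pump values $r_h$, $r_H$ and $r_F>r_H$ with the following properties.

1. At $r_h$ there is a homoclinic explosion. It creates a horseshoe and a single lobe saddle orbit for $r$ just above $r_h$.
2. At $r_H$ the lasing state sheds a stable oscillation in a supercritical Hopf bifurcation.
3. These two families are the ends of one smooth arc of periodic orbits, with no period doubling or torus bifurcation. Follow the arc from the Hopf point. Apart from finitely many orbits with a multiplier $1$, its orbits are stable where $r$ increases and are saddles where $r$ decreases.
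4. At $r_F$, the first maximum of $r$ on the arc, the stable oscillation annihilates with a saddle orbit.

There is also a number $\beta_\times\in(0.09,\frac12)$ such that $r_h<r_H<r_F$ when $\beta<\beta_\times$. If $\beta$ is just below $\beta_\times$, the horseshoe persists past $r_H$. It then coexists first with the stable steady state and afterwards with the small stable oscillation.

Stability is understood up to the constant phase of the field.

*Proof.* For (3), statements 1 to 3 follow from (7), Appendix C, Lemmas 1 and 3, and Proposition 5. For $\delta=0$ the real solutions of (1) form an invariant subsystem, which on the slow manifold is a small symmetric perturbation of (3).

The two ends of the arc persist, because the Hopf bifurcation and the loop are nondegenerate. The compact middle part persists because it is a regular level set, by Lemma 3. On this part every multiplier but one lies in a fixed disc of radius less than $1$. The fast variable, $j$ and $\zeta$ add only contracting directions. The unit circle can therefore be crossed only at $+1$.

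By Cramer's rule, $dr$ along a regular curve of fixed points has the sign of $\det(I-D\Pi)$, up to the choice of orientation, where $\Pi$ is the return map. This is the sign of $1-\mu_1$. Analyticity of (1) makes its zeros finite in number. Since $r$ increases at the start of the arc and decreases at its end, statement 4 follows.

At $\beta=\frac12$, (7) gives $R_h>\frac34=R_H$. Let $\beta_\times$ be the first zero of $R_H-R_h$ above $0.09$. The length of the horseshoe interval is bounded below near $\beta_\times$, while $R_H-R_h\to0$ there. This proves the last statements. ∎

For $\beta_B<\beta<\beta_\times$ the bifurcations occur in the order proposed in figure 8 of [3]. It remains to ask what the annihilation leaves behind.

Capiński, Turaev and Zgliczyński [14] gave a computer assisted proof that (3) has a homoclinic loop with saddle index $1$ at $1/\beta_0=1.724323\ldots$. This is the single round loop of [10,13]. They showed that its separatrix value satisfies $0.625<A<0.627$, and that the splitting and the saddle index can be varied independently. Only the next theorem depends on their result. Its local part follows the known unfolding of such a loop [8,11].

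**Theorem 2.** There is an interval of $\beta$ with endpoint $\beta_0$ on which, for $\delta=0$ and small $\varepsilon$, statements 1 to 4 hold. At the last fold of the arc a stable orbit annihilates with the saddle created in the homoclinic explosion. A Lorenz attractor, in the sense of [18], exists throughout an interval of pump values containing this fold.

*Proof.* Take $\beta$ on the side of $\beta_0$ where the index at the loop is $\nu=1-\alpha<1$. Proposition 5 applies, and so does the proof of statements 1 to 4. Near the loops the return map has the form [19]

$$\bar X=\operatorname{sgn}X\left[-\mu+A|X|^\nu+O(|X|^{\nu+\theta})\right],\qquad \bar Y=\operatorname{sgn}X\left[Y_0+O(|X|^\nu)\right].$$

Here $\theta>0$, $\mu$ is the splitting, and each $X$ derivative costs the remainders one power of $|X|$.

Measure $X$ and $\mu$ in units of $A^{1/\alpha}$. The map becomes $\bar X=\operatorname{sgn}X(-\mu+|X|^\nu)$, with remainders exponentially small in $1/\alpha$. Its positive fixed points satisfy $\mu=X^\nu-X$. They have one nondegenerate fold, at $\mu=\alpha\nu^{\nu/\alpha}\sim\alpha/e$.

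For $\alpha/4\le\mu\le\alpha/2$ and small $\alpha$, the strip $|X|\le\alpha$ is mapped into itself. On it $\partial\bar X/\partial X>1+\alpha$, because $\nu\alpha^{-\alpha}-1\sim\alpha\ln(1/\alpha)$. The quantities $\partial\bar X/\partial Y$, $\partial\bar Y/\partial Y$ and $(\partial\bar Y/\partial X)/(\partial\bar X/\partial X)$ are exponentially small. The hyperbolicity conditions of [18] therefore hold. Both the attractor and the fold persist for small $\varepsilon$. ∎

## IV. THE EFFECT OF CAVITY DETUNING

With detuning, orbits are called periodic if they repeat up to a rotation of the phase. Appendix C shows that the first Lyapunov coefficient of (2) is a positive multiple of

$$
3(1+\beta)(1+4\beta)(1-12\beta-\beta^2)-\frac{24\eta^2}{1+\beta}(34+80\beta+33\beta^2+26\beta^3+3\beta^4)+O(\eta^4). \tag{8}
$$

**Theorem 3.** There are $\eta_0>0$ and a neighbourhood of $\beta_B$ with the following property. For small $\varepsilon$ there is a value $\beta_B(\varepsilon)\to\beta_B$ such that, for each $\beta<\beta_B(\varepsilon)$ in this neighbourhood, there is an $\eta_c\in(0,\eta_0)$ for which:

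1. The Hopf bifurcation of (1) is subcritical for $|\eta|<\eta_c$.
2. It is supercritical for $\eta_c<|\eta|<\eta_0$, and the stable oscillation is annihilated with a saddle orbit at a higher pump.
3. For all $|\eta|<\eta_0$ a horseshoe exists in an interval of pump values below the Hopf point.

As $\beta\to\beta_B(\varepsilon)$, $\eta_c\sim c_\varepsilon\sqrt{\beta_B(\varepsilon)-\beta}$, where $c_\varepsilon\to0.24\ldots$ as $\varepsilon\to0$.

*Proof.* The Lyapunov coefficient of (1) is even in $\eta$. After scaling it is $C^2$ close to that of (2). At $(\beta_B,0)$, both the first $\beta$ derivative and the second $\eta$ derivative of (8) are negative. The implicit function theorem gives $\beta_B(\varepsilon)$, $\eta_c$ and the two types of onset.

At $(\varepsilon,\beta,\eta)=(0,\beta_B,0)$, take the part of the arc from the Hopf point to an orbit with $R<R_H$. It exists by (7). Near the Hopf point it is parametrised by amplitude, smoothly in all parameters, even though the bifurcation is degenerate. Elsewhere it is a compact regular level set.

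After factoring out the phase it therefore persists for nearby $(\varepsilon,\beta,\eta)$, with the stability rule of Theorem 1, and it still ends below the Hopf threshold. In the supercritical case it starts towards higher pump, so it must fold.

Finally, take a closed interval of $R$ just above $R_h(\beta_B)$. The horseshoe there is hyperbolic, and remains so when the contracting variables $j$ and $\zeta$ are added. It therefore persists too. ∎

Since $\eta_0$ is fixed while $\eta_c\to0$, the subcritical onset can occupy an arbitrarily small fraction of the detuning range which shows metastable chaos. This matches the observation in [3]. In this model the narrow range is centred on zero detuning, as those authors suspected.

## V. CONCLUSIONS

It has been shown that the route conjectured in [3] occurs in a Maxwell Bloch laser for an open set of parameters, with any $\sigma>1$. The stable oscillation and the unstable orbit of the homoclinic explosion lie on a single arc, which turns back at a fold. For the Shimizu Morioka equations with $0<\beta\le\frac12$, this arc contains every single lobe orbit. The same model accounts for a narrow range of detuning with the Lorenz Haken onset.

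The results have three limits. They concern a double peaked gain line with small $\varepsilon$, so they establish a mechanism rather than a quantitative fit to the ammonia laser. Additional pairs of folds on the arc have not been excluded. Finally, the three theorems use different ranges of $\beta$. In particular, in Theorem 2 the Hopf bifurcation precedes the homoclinic explosion.

## Appendix A: The ends of a branch

Put $Z=R-n$ and $q=R-p-p^2$, so that

$$\dot p=q-Z,\qquad \dot Z=\beta(x^2-Z).$$

On a single lobe orbit $Z>0$. At the extremes of $p$ we have $q=Z$. Hence $-1-\lambda<p<\lambda$ and $q>0$ throughout. Brackets denote averages over a period. Let $a_1=\langle x^2p^2\rangle$ and $a_2=\langle qp^2\rangle$.

*Amplitude.* Equations (3) give

$$\langle\dot x^2\rangle=-\tfrac12\langle\dot nx^2\rangle=\langle\dot n^2\rangle/2\beta ,$$

so $\langle\dot Z^2\rangle=2\beta a_1$. Differentiating the equation for $n$ gives $\langle\dot n^2\rangle=-2\langle x\dot x\dot n\rangle$. Hence $\langle\dot n^2\rangle\le4\max x^2\langle\dot x^2\rangle$, and $\max x^2\ge\beta/2$.

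For bounded $R$, $|p|$ is bounded. A very large value of $x$ would then make $n+\frac14<-1$ over a time interval of length $\pi$. By Sturm's theorem $xe^{t/2}$ would vanish there. So $x$ and $n$ are bounded.

*Small pump.* Suppose $R\to0$, and place the maxima at $t=0$. A subsequence converges to a bounded solution with $x>0$, $n<0$ and $\dot x(0)=0$. But then $e^t\dot x$ decreases strictly from the value $0$ at $t=-\infty$, a contradiction.

*Large pump.* Integration by parts gives

$$\langle x^2\rangle=\langle q\rangle,\qquad \langle\dot p^2\rangle=-\beta\langle pq\rangle,\qquad R\langle x^2\rangle+a_1=\langle x^2Z\rangle=\langle q^2\rangle+\langle\dot p^2\rangle .$$

Hence $a_1+a_2=-h\langle pq\rangle$.

Let $\phi=pq/R$. From $\langle q\phi\rangle=\langle Z\phi\rangle$ and $\langle x^2p\rangle=0$,

$$-\langle pq\rangle=\langle(x^2-q)(p-\phi)\rangle+\langle\dot Z\phi\rangle/\beta .$$

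Now $|p-\phi|\le p^2/\lambda$ and $\phi^2\le(R+\frac14)qp^2/R^2$. Applying the Cauchy Schwarz inequality and dividing by $a_1+a_2$,

$$\frac1h\le\frac1\lambda+\frac1R\sqrt{\frac{R+1/4}{2\beta}} .$$

This fails for large $R$.

*Limits.* Take a sequence of orbits with maxima at $t=0$. By these bounds a subsequence converges, with $R\to R_*>0$.

If the periods stay bounded, the limit is a single lobe orbit or is $C$. In the second case $C$ is not hyperbolic, so $R_*=R_H$.

If the periods diverge, the limit is monotone in $x$ on a half line, and tends there to $O$ or $C$. The limit $C$ is excluded by its stability if $R_*<R_H$, and by Lemma 1(d) otherwise. Thus $\min x\to0$. Since $|p|$ is bounded, both the rising and the falling phases become infinitely long. The same argument applies to each, so the limit is a principal loop.

## Appendix B: Position of the loop

On the separatrix put $u=\lambda-p$ and $y=-\dot p$. Then $q=u(1+2\lambda-u)$, $Z=q+y$, and initially $y=2\lambda u+O(u^2)$.

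If $y$ reaches zero while $x>0$, Lemma 1(a) forces $p<0$ and $\dot n>0$ at that time. It also keeps $\dot p>0$ for as long as $p<0$. Since $q=Z>0$ there, the separatrix is neither a principal loop nor of the type defining $S$. Thus $R<R_h$ whenever $u$ stays below $1+2\lambda$, by a fixed margin, for as long as $y>0$.

While $y>0$, use $u$ as the independent variable. The function $J=\beta x^2$ satisfies $J=yZ_u+\beta Z$ and $J_u=2pJ/y$. Hence $(J-2pZ)_u=2Z+2\beta pZ/y$, which gives

$$yy_u+hy=(2p-\beta)q+2\int_0^u\left[q+y+\beta p\left(1+\frac qy\right)\right]du. \tag{B1}$$

*The first inequality in (7).* Take $\lambda=\beta\le\frac12$. Put $U=u/\beta$, $W=y/\beta^2$, $L=2+1/\beta\ge4$ and $\tilde q=U(L-U)$. Equation (B1) becomes

$$WW_U+(L-1)W=(1-2U)\tilde q+2\int_0^U\left[\tilde q+W+(1-U)(1+\tfrac L2)\right]dU+\mathcal E,$$

$$\mathcal E=2\int_0^U(1-U)\left(\frac{\tilde q}W-\frac L2\right)dU .$$

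For the parabola $W_B=U(2-BU)$ we have

$$\frac{\tilde q}{W_B}-\frac L2=\frac{(LB/2-1)U}{2-BU}.$$

For this parabola, the left side of the equation minus the right side without $\mathcal E$ is

$$G_B=\left[\tfrac32L-B(L+5)\right]U^2+\left[2B^2-\tfrac13(4-2B)\right]U^3 .$$

A first contact of $W$ with $W_B$ from above therefore requires $\mathcal E\le G_B$. A first contact from below requires $\mathcal E\ge G_B$.

Let $B_1=2(L-2)/(L+2)\in[\frac23,2)$ and $k=\frac3{10}L-1\ge\frac15$. Expanding at $U=0$ gives

$$W=2U-\frac{6L+2}{5L+20}U^2+\dots,$$

so initially $W_{B_1}<W<W_{3/5}$.

For $U\le1$ the upper bound gives $\mathcal E>0$. On the other hand $G_{B_1}\le0$ there, because its cubic coefficient is nonnegative and

$$G_{B_1}(1)=-\frac{(L-4)(3L^2-12L+92)}{6(L+2)^2}\le0 .$$

The lower parabola is thus not met first. The lower bound in turn gives

$$\mathcal E\le\tfrac12(LB_1/2-1)U^2<\tfrac53kU^2,\qquad\text{while}\qquad G_{3/5}\ge k\left(3U^2-\tfrac{16}{15}U^3\right).$$

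So the upper parabola is not met for $U\le1$ either.

For $1\le U<\frac{10}3$ the upper bound gives $\tilde q/W-L/2>\frac23kU$. Hence

$$G_{3/5}-\mathcal E>k\left(\tfrac73U^2-\tfrac{28}{45}U^3-\tfrac{13}9\right)>0 .$$

The cubic is positive because it is positive at both ends and has no interior minimum. Thus $W<W_{3/5}$ for as long as $W>0$, and $U\le\frac{10}3<L$. This proves $R_h>\beta+\beta^2$.

*The second inequality in (7).* Take $0.08\le\beta\le0.09$ and $\lambda=0.388$, so that $R<0.54\le R_H$.

Since $p\le\lambda$, the equation for $Z$ gives $\dot Z\le2\lambda Z$. Together with $\dot u\ge Z-(1+2\lambda)u$ this gives $Z\le(1+4\lambda)u$. Hence $y\le q$ for $u\le\lambda$, and $1+q/y\ge2$ in (B1).

Insert this bound and $y_0=u(0.72-0.5u)$ in (B1). The right side then exceeds the left by

$$u\left[0.139776-0.252u+0.5u^2-\beta(0.944+0.5u)\right].$$

This is positive, because at $\beta=0.09$ the quadratic has negative discriminant. Since $y>y_0$ initially, the first contact argument gives $y>y_0$ up to $u=\lambda$. At that point $p=0$, $y>0.2$ and

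$$J=2\int_0^\lambda(Z+\beta pZ/y)\,du\ge\lambda^2(2.496-\lambda+2\beta)>0.34 .$$

For $p\le0$ we have $J\ge0.34e^{-5p^2}$ for as long as $y\ge0.2$. At a point where $y=0.2$, the bound $q\le R+\frac14$ gives

$$yy_u=J-\beta Z-(1+2p)y\ge0.34e^{-5p^2}-0.289-0.4p .$$

On $p\le0$, the function $(0.289+0.4p)e^{5p^2}$ has local maxima only at $p=0$ and $p=-0.535\ldots$. Both values are below $0.32$. So $y_u>0$ at such a point, and $y$ never falls to $0.2$. Hence $p\to-\infty$ in finite time, $R\in S$, and $R_h<R_H$.

## Appendix C: The Hopf coefficient

In (2) set $\zeta=0$, $I=|x|^2$, $N=2(n+\eta^2)$ and $d=4\eta^2$. Then

$$\ddot I+\dot I=2|\dot x|^2+2nI,\qquad(\partial_t+2)|\dot x|^2=n\dot I-2\eta j,\qquad(\partial_t+1)j=-\eta I .$$

Write $I=(R+\eta^2)(1+\xi)$, $K=2\beta(R+\eta^2)$ and $F(l)=l(l+1)+dl/(l+1)$. Eliminating $j$ and $|\dot x|^2$ leaves

$$(\partial_t+2)[F(\partial_t)\xi-N]=2N\dot\xi+(\dot N+2N)\xi,\qquad(\partial_t+\beta)N=-K\xi .$$

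The characteristic function is $\Lambda(l)=F(l)+K/(l+\beta)$.

Put $z=i\omega$, $\chi=d/(1+\omega^2)$ and $k=(1-\chi)/(1+\chi)$. Then $F(z)=(1+\chi)z(1+kz)$. The Hopf condition $\Lambda(z)=0$ becomes $\beta=k\omega^2$ and $K=(1+\chi)\omega^2(1+\beta k)$. There

$$\Lambda(l)=\frac{(1+\chi)(l^2-z^2)\,m(l)}{(l+1)(l+\beta)},\qquad m(l)=1+\beta k+\tfrac12(1+k)\,l(l+2+\beta).$$

Expand

$$\xi=(ae^{zt}+\xi_2a^2e^{2zt}+\text{c.c.})+\xi_0|a|^2+\dots,\qquad \dot a=c_1|a|^2a,$$

and expand $N$ in the same way. The zeroth, second and first harmonics give

$$N_0=-K\xi_0/\beta=-\mathrm{Re}[(2-z)F(z)],$$

$$(2z+2)\Lambda(2z)\xi_2=(3z+2)F(z),\qquad N_2=-K\xi_2/(2z+\beta),$$

$$(z+2)\Lambda'(z)c_1=(z+2)F(z)\xi_0+2(z+1)N_0+2N_2+(3z+2)F(-z)\xi_2 .$$

Substituting $\beta=-kz^2$ and writing $\mathcal D=m(z)m(2z)$, one obtains

$$c_1=\frac{z\,[6T_1m(2z)+T_2]}{12\mathcal D},$$

where

$$
\begin{aligned}
T_1&=-1-2kz+(5k^2-5k+2)z^2+(6k^2-3k)z^3,\\
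T_2&=(1+5kz+6kz^2)(2+3z)(1-k^2z^2)(2-kz).
\end{aligned}
$$

Adding $z/6$ to $c_1$ does not change its real part. So let $z^2\mathcal M=6T_1m(2z)+T_2+2\mathcal D$. At $k=1$, with derivatives taken at fixed $z$,

$$
\begin{aligned}
\mathcal M&=5+33z+57z^2+15z^3-14z^4,\\
\partial_k\mathcal M&=-6+81z+212z^2+63z^3-78z^4,\\
\mathcal D&=1+6z+11z^2+3z^3-8z^4-3z^5+2z^6,\\
2\partial_k\mathcal D&=6z+13z^2-15z^3-41z^4-3z^5+12z^6 .
\end{aligned}
$$

Thus $\mathrm{Re}\,c_1=\omega^4H/(12|\mathcal D|^2)$, where $zH$ is the odd part of $\mathcal M(z)\mathcal D(-z)$. With $X=\omega^2$, at $k=1$,

$$
\begin{aligned}
H&=3(1+X)(1+4X)(1-12X-X^2),\\
\partial_kH&=102+219X-243X^2-399X^3-39X^4 .
\end{aligned}
$$

Finally $X=\beta/k$ and $1-k=8\eta^2/(1+\beta)+O(\eta^4)$, which gives (8). For small $\eta$ the eigenvalues cross to the right as $R$ increases, so a negative value of (8) means a supercritical bifurcation. The resonant case was treated earlier in [12].
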